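\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\textnormal{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SV}{{\Sigma V}}
\newcommand{\VS}{{V\Sigma}}
\newcommand{\AV}{\overline V}

\title{On the variance of sparse block designs and resistor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When many items are compared in small blocks, the usual goal is to minimize
the average variance of the estimated differences. With blocks of size two,
this means finding the graph of given size with the least average effective
resistance. The natural candidate uses every item equally often, but it is
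known to be beaten when the budget is small.

For every block size $k\ge2$ and every integer budget of $r\ge2$ observations
per item, we decide whether equal replication is optimal as the number of
items grows. It is optimal if and only if $(k-1)(r-1)\ge3$. The best average
variance then tends to $2k(r-1)/(r(rk-r-k))$, and every optimal design is
almost equally replicated. In particular, regular expanders of large girth are
asymptotically optimal resistor networks for every degree from four on. As in
the analysis of subset sum estimation by Szegedy and Thorup, the average
variance is reduced to a sum of individual variances. We bound this sum one
block at a time.

The bound extends to weighted graphs. There it proves the conjecture of Kalman
and Krauthgamer that resistance sparsifiers need $\Omega(n/\eps)$ edges,
improving their $\Omega(n/\sqrt\eps)$, and it gives the leading constant for
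the complete graph.
\end{abstract}

\section{Introduction}
Comparative experiments are usually run in small groups. A few crop varieties
share a strip of land, or two tissue samples share a microarray slide. Each
group has its own unknown offset, so only differences within a group carry
information. We study how to form the groups when there are many items and only
a few observations per item.

Formally, we have items $a\in[n]=\{1,\dots,n\}$ with unknown values
$\theta_a$. A \emph{design} has $b$ \emph{blocks}, each with $k\ge2$
\emph{plots}, and it assigns an item to every plot. An item may appear more
than once in a block. A plot with item $a$ in block $B$ yields
$\theta_a+\alpha_B$ plus independent standard Gaussian noise, where the offset
$\alpha_B$ is unknown. The \emph{replication} $r_a$ is the number of plots of
item $a$. The design has \emph{budget} $r$ if $bk\le rn$. It is
\emph{equireplicate} if $r_a=r$ for all $a$.

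The \emph{incidence graph} has a vertex for each item, a vertex for each block,
and an edge for each plot. We call the design connected if this graph is
connected. If $N_B\in\mathbb R^n$ counts the occurrences of the items in $B$,
then the information matrix is
\begin{equation}\label{eq:C}
C=\sum_B\Big(\operatorname{diag}(N_B)-\frac1kN_BN_B^{\top}\Big).
\end{equation}
In a connected design, the least squares estimates $\hat\theta_a$, normalized
to sum to zero, have the pseudoinverse $C^+$ as covariance matrix. Moreover,
$\Var[\hat\theta_a-\hat\theta_c]$ is the effective resistance between $a$ and
$c$ in the incidence graph \cite{Tjur}. For $k=2$, the design is a multigraph
on the items with Laplacian $2C$, and the variance is twice the effective
resistance in that multigraph.

\subsection{Performance measure}
We measure a connected design by its average variance over all pairs,
\[
\AV=\binom n2^{-1}\sum_{a<c}\Var[\hat\theta_a-\hat\theta_c]
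=\frac{2\tr C^+}{n-1}.
\]
A design minimizing $\AV$ is called \emph{A-optimal}.

A similar average was studied by Szegedy and Thorup \cite{ST}. For any $n$ correlated
estimates, let $\SV$ be the sum of their variances and $\VS$ the variance of
their sum. They showed that the variance of a subset sum, averaged over all
subsets of size $m$, is
\begin{equation}\label{eq:ST}
V_{m:n}=\frac mn\left(\frac{n-m}{n-1}\,\SV+\frac{m-1}{n-1}\,\VS\right).
\end{equation}
Thus a scheme that is best for $\SV$ and for $\VS$ is best for every $m$, and
in this way they found an optimal sampling scheme. For our normalized estimates
$\VS=0$, so $V_{m:n}=m(n-m)\AV/(2n)$.

The normalization has the drawback of tying every estimate to the whole design.
We therefore fix $\VS$ in another way. Give the $\theta_a$ independent Gaussian
priors of variance $1/\lambda$, and the offsets a flat prior. The posterior
covariance is $(C+\lambda I)^{-1}$. Since $C\mathbf 1=0$, every design has
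$\VS=n/\lambda$. By \eqref{eq:ST}, all the average posterior variances are then
decided by
\[
\SV_\lambda=\tr(C+\lambda I)^{-1}.
\]
The terms of this sum can be bounded by looking at the design locally.

\subsection{A basic theorem}
Let $\beta=(k-1)(r-1)$, and suppose that $\beta>1$. Define
\[
x_0=\frac k{r(k-1)}<1,\qquad \gamma(x)=x+\frac{x^2}{k(1-x)}.
\]
For $\lambda\ge0$, let $x_\lambda$ be the unique solution in $(0,x_0]$ of
\begin{equation}\label{eq:x}
x/x_0+\lambda\gamma(x)=1,
\end{equation}
and put $\gamma_\lambda=\gamma(x_\lambda)$. In particular,
\[
\gamma_0=x_0\,\frac\beta{\beta-1}=\frac{k(r-1)}{r(rk-r-k)}.
\]
For integer $r$, we shall see that $\gamma_\lambda$ is the posterior variance
of an item in the infinite equireplicate design whose incidence graph is a
tree.

Call a real budget $r$ \emph{ample} if
\[
k=2\text{ and }r\ge4,\qquad\text{or}\qquad k=3\text{ and }r\ge3,
\qquad\text{or}\qquad k\ge4\text{ and }r\ge2.
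\]
An integer budget is ample exactly when $\beta\ge3$.

\begin{theorem}\label{thm:main}
Every design with an ample budget $r$ satisfies
\begin{equation}\label{eq:main}
\SV_\lambda\ge n\gamma_\lambda\qquad\text{for all }\lambda>0.
\end{equation}
If the design is connected and $n>\beta$, then also
\begin{equation}\label{eq:mainA}
\AV\ge2\gamma_0\left(1-\frac4{\sqrt{\beta n}}\right).
\end{equation}
\end{theorem}
Nothing is assumed about the individual replications. Some items may be
observed once while others appear in a constant fraction of the blocks.

\subsection{Known designs and bounds}
We list the main candidates and what was known about them. The surveys
\cite{BC09,BC13} give a fuller account.

\paragraph*{Balanced designs}
Since $\tr C\le n/x_0$, we always have $\AV\ge2x_0(1-1/n)$. Balanced incomplete
block designs attain this bound, and they are optimal in a very strong sense
\cite{Kiefer}. They need every two items to meet, so they do not exist when
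$r(k-1)<n-1$. For fixed $k$ and $r$, the bound \eqref{eq:mainA} is
asymptotically larger by the factor $\beta/(\beta-1)$.

\paragraph*{Equireplicate designs}
Sharper bounds have long been available within the class of equireplicate
designs (see, e.g., \cite{Jarrett}). There are also optimality results for
nearly balanced designs when $n$ is fixed and the budget is large
\cite{Cheng}. Neither covers a fixed budget with growing $n$ and unrestricted
replications.

We call a sequence of connected equireplicate designs \emph{tree-like} if the
girth of the incidence graph tends to infinity while the least nonzero
eigenvalue of $C$ stays bounded away from zero.

\paragraph*{Designs with a control}
One can instead place a single control item in many blocks. For $k=2$, Bailey
\cite{Bailey} showed that such star-like designs are A-optimal when $b-n$ is
fixed and $n$ is large. Hence equal replication cannot always be right, and one
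would like to know from which budget on it is.

Johnson and Walters \cite{JW} studied this for $k=2$, as the problem of optimal
resistor networks. They showed that it is asymptotically equivalent to
minimizing the average resistance to a root. They also found networks of
average degree near three that beat both stars and regular graphs. To our
knowledge, the optimal value was not known for any integer average degree
$r\ge3$, and regular graphs were not known to be optimal for any fixed degree.

\subsection{Variance optimality of equireplicate designs}
In the next two theorems, $k,r\ge2$ are fixed integers, and $n\to\infty$
through values for which $k$ divides $rn$.

\paragraph*{Optimality for $\beta\ge3$}
Here the basic theorem is tight, and it determines the replications of the good
designs.

\begin{theorem}\label{thm:opt}
If $(k-1)(r-1)\ge3$, then the minimum of $\AV$ over all designs with budget $r$
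tends to $2\gamma_0$. Tree-like designs attain this limit. In every sequence of
designs with budget $r$ that attains it, all but $o(n)$ items have replication
exactly $r$, and the other items occupy $o(n)$ plots.
\end{theorem}

\paragraph*{Anti-optimality for $\beta\le2$}
Three pairs $(k,r)$ remain, and in all three equal replication loses.

\begin{theorem}\label{thm:anti}
For $(k,r)=(2,2)$, $(2,3)$ and $(3,2)$, connected equireplicate designs have,
respectively, $\AV\to\infty$, $\AV\ge8/3-o(1)$ and $\AV\ge3-o(1)$. For large
$n$, there are designs with budget $r$ that have, respectively, $\AV\le4$,
$\AV\le2.6$ and $\AV\le2.9$.
\end{theorem}
The failures at $(2,2)$ and $(2,3)$ are known from \cite{Bailey} and \cite{JW}.
We include them because they take little extra work.

\paragraph*{Unequal precisions}
Suppose that we may also give the plots of block $B$ noise variance $1/w_B$, at
a cost proportional to $w_B$. This multiplies the term of $B$ in \eqref{eq:C}
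by $w_B$. For $k=2$, such designs are the weighted graphs.

\begin{theorem}\label{thm:weighted}
Let $k=2$ and let $r\ge5$ be real. The conclusions of Theorem~\ref{thm:main}
hold for all designs with $b\le rn/2$ and $\sum_Bw_B\le rn/2$.
\end{theorem}

\subsection{Discussion}
The reduction to $\SV$ and $\VS$ resembles that in \cite{ST}. For pairwise differences,
the trace formula for $\AV$ is classical, and our prior plays the part of the
root in \cite{JW}. We compare each variance with a variance on the universal
cover. This is the walk-sum comparison from Gaussian belief propagation
\cite{MJW}, and covers are also the usual route to Alon--Boppana bounds for
irregular graphs \cite{Hoory,SrT}.

The remaining difficulty is that the cover can be a very irregular tree. Our
new step is to split each individual variance among the plots of its item, so
that $\SV_\lambda$ is bounded by a sum over blocks. The comparison of all
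designs then comes down to one inequality in $k$ variables.

\subsection{Contents}
Section~\ref{sec:app} applies the theorems to resistor networks.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Sections~\ref{sec:opt} and~\ref{sec:anti} prove Theorems~\ref{thm:opt}
and~\ref{thm:anti}. Section~\ref{sec:weights} treats unequal precisions, and
Section~\ref{sec:end} lists what remains open.

\section{Application to resistor networks and related work}\label{sec:app}
In this section $k=2$, so the budget bounds the average degree, and the average
effective resistance is $\AV/2$.

\subsection{Unit resistors}
For every integer $r\ge4$, Theorem~\ref{thm:opt} says that the least average
resistance of a multigraph with $n$ vertices and $rn/2$ edges tends to
\[
\frac{2(r-1)}{r(r-2)}.
\]
This solves the problem of Johnson and Walters at all these degrees. It also
shows that an optimal network has only $o(n)$ leaves and no vertex of linear
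degree. By their construction, four is the first degree where the formula
holds.

\subsection{Resistance sparsifiers}
An \emph{$\eps$-resistance sparsifier} of a graph is a reweighted subgraph that
preserves every effective resistance within a factor $1\pm\eps$. Dinitz,
Krauthgamer and Wagner \cite{DKW} conjectured that $\tilde O(n/\eps)$ edges
always suffice. Chu et al.\ \cite{Chu} proved this, and Lau, Wang and Zhou
\cite{LWZ} reduced the logarithmic factors for unweighted graphs.

Kalman and Krauthgamer \cite[Conjecture 1.1]{KK} conjectured that
$\Omega(n/\eps)$ edges are needed in the worst case. They proved
$\Omega(n/\sqrt\eps)$ in general, and the conjectured bound in some special
cases. We get the full conjecture. Below, $R_{\max}$ and $R_{\min}$ are the
largest and smallest resistances between distinct vertices.

\begin{corollary}\label{cor:KK}
A connected weighted graph with $n$ vertices and at most $rn/2$ edges, where
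$5\le r\le n$, has
\begin{equation}\label{eq:ratio}
\frac{R_{\max}}{R_{\min}}\ge\frac{r-1}{r-2}
\left(1-\frac4{\sqrt{(r-1)n}}\right).
\end{equation}
Hence, for all $n\ge2$ and $0<\eps<1$, an $\eps$-resistance sparsifier of the
complete graph $K_n$ has $\Omega(\min\{n/\eps,n^2\})$ edges. For fixed
$\eps<1/7$ and large even $n$, the least average degree of such a sparsifier
lies between $D-o(1)$ and $\lfloor D\rfloor+1$, where
$D=\frac1{2\eps}+\frac32$.
\end{corollary}
\begin{proof}
Scale the edge weights to sum to $rn/2$. By Theorem~\ref{thm:weighted}, the
average resistance, and hence $R_{\max}$, is at least
$\frac{2(r-1)}{r(r-2)}\big(1-4/\sqrt{(r-1)n}\big)$. Foster's theorem
\cite{Foster} states that the products of weight and effective resistance sum
to $n-1$ over the edges. Thus $R_{\min}<2/r$, and \eqref{eq:ratio} follows.

A sparsifier of $K_n$ has $R_{\max}/R_{\min}\le(1+\eps)/(1-\eps)$. Suppose it
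has $m$ edges, and put $r=\max\{5,2m/n\}$. Connectivity gives $m\ge rn/10$. If
$r>n/100$, then $m=\Omega(n^2)$. Otherwise $4/\sqrt{(r-1)n}\le0.4/(r-1)$, so
\eqref{eq:ratio} gives $R_{\max}/R_{\min}\ge1+0.6/r$. Hence $r=\Omega(1/\eps)$.

For the last claim, note that $D>5$ and $(D-1)/(D-2)=(1+\eps)/(1-\eps)$. So
\eqref{eq:ratio} excludes every fixed $r<D$ once $n$ is large. Conversely, by
Lemma~\ref{lem:treelike} below, tree-like $r$-regular graphs have
$R_{\max}/R_{\min}\le(r-1)/(r-2)+o(1)$. With $r=\lfloor D\rfloor+1$ and a
suitable common edge weight, they are $\eps$-resistance sparsifiers of $K_n$.
\end{proof}

\subsection{Spanning trees}
Since \eqref{eq:main} holds for every $\lambda$, we can integrate it. Let
$r\ge4$ be an integer, and let $\mu$ be the spectral measure of $C$ on the
infinite $r$-regular tree, so that $\gamma_s=\int(y+s)^{-1}d\mu(y)$. Then
\[
\frac1n\log\det(C+\lambda I)
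=\log\lambda+\int_\lambda^\infty\Big(\frac1s-\frac{\SV_s}n\Big)ds
\le\int\log(y+\lambda)\,d\mu(y).
\]
By the matrix-tree theorem, the number of spanning trees is at most
$2^{n-1}\det(C+\lambda I)/(n\lambda)$. Let $n\to\infty$ and then
$\lambda\to0$. With McKay's evaluation of the limiting integral \cite{McKay},
the number of spanning trees is at most
\[
\left(\frac{(r-1)^{r-1}}{(r^2-2r)^{r/2-1}}+o(1)\right)^n.
\]
McKay proved this bound for $r$-regular graphs. Here it holds for all
multigraphs of average degree at most $r$.

\section{Proof of basic theorem}\label{sec:proof}

\subsection{Unfolding the design}\label{sec:unfold}
In this subsection we allow arbitrary precisions $w_B>0$. Give every plot of
$B$ conductance $w_B$, and join every item to ground with conductance
$\lambda>0$. Let $M$ be the matrix of this network, that is, the Laplacian of
the incidence graph with $\lambda$ added on the diagonal at the items.
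Eliminating the blocks leaves $C+\lambda I$, so
$(C+\lambda I)^{-1}_{aa}=M^{-1}_{aa}$.

Write $M=\Delta-W$, where $\Delta$ is the diagonal of $M$. Then
$M^{-1}=\sum_{j\ge0}(\Delta^{-1}W)^j\Delta^{-1}$. Thus $M^{-1}_{aa}$ is a sum of
positive weights over the closed walks from $a$. The weight of a walk is the
product of the conductances it traverses, divided by the product of the entries
of $\Delta$ at the vertices it visits, both ends included.

Now unfold the incidence graph into its universal cover, the tree of
non-backtracking paths from $a$. Let $g_a$ be the total weight of the closed
walks from the root of this tree. These project to distinct closed walks from
$a$ with the same weights, so
\begin{equation}\label{eq:cover}
\SV_\lambda\ge\sum_ag_a.
\end{equation}

To compute $g_a$, ground the items at distance $2\ell$ from the root. The
closed walks avoiding them have total weight equal to the resistance from the
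root to ground. This resistance increases to $g_a$ as $\ell\to\infty$, and we
can find it by the series and parallel laws. Given numbers $t_e\in[0,1]$ on the
plots, define for a plot $e$ of item $a$ in block $B$
\begin{equation}\label{eq:rec}
S_e=\sum_{\substack{e'\text{ in }B\\e'\ne e}}t_{e'},\qquad
\kappa_e=\frac{w_BS_e}{1+S_e},\qquad
c_e=\lambda+\sum_{\substack{e'\text{ of }a\\e'\ne e}}\kappa_{e'},\qquad
\Phi(t)_e=\frac{c_e}{w_B+c_e}.
\end{equation}
Here $w_Bt_e$ stands for the conductance from $B$ to ground through $e$, and
$\kappa_e$ for the conductance from $a$ to ground through $e$. If we start with
all $t_e=1$ and apply $\Phi$ a total of $\ell-1$ times, then the resistance of
the truncated tree is $1/(\lambda+\sum_{e\text{ of }a}\kappa_e)$.

The map $\Phi$ is continuous and monotone, so the iterates decrease to a fixed
point $t$. This fixed point dominates every $t^*$ with entries in $[0,1]$ and
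$t^*\le\Phi(t^*)$. From now on, the quantities in \eqref{eq:rec} refer to $t$.
We have
\begin{equation}\label{eq:g}
\frac1{g_a}=\lambda+\sum_{e\text{ of }a}\kappa_e.
\end{equation}
This computation of $g_a$ is also valid for $\lambda=0$, where $g_a$ may be
infinite. That case is used only in Section~\ref{sec:anti}.

For $\lambda>0$ we have $0<t_e<1$. Put $u_e=1-t_e$, and let $T$ be the sum of
the $t_e$ in the block under consideration. Then $1+S_e=T+u_e$ and
$c_e=w_Bt_e/u_e$. Substituting in $1/g_a=c_e+\kappa_e$, and writing
$p_e=\kappa_eg_a$, we get
\begin{equation}\label{eq:local}
w_Bg_a=\frac{u_e(T+u_e)}T,\qquad p_e=\frac{u_e(T-1+u_e)}T.
\end{equation}
By \eqref{eq:g}, the $p_e$ of an item have an almost fixed total:
\begin{equation}\label{eq:total}
\sum_{e\text{ of }a}p_e=1-\lambda g_a.
\end{equation}

The point of \eqref{eq:local} is that it involves only one block. For any
$u\in[0,1]^k$ with $T=k-\sum_eu_e>0$, define $p_e\ge0$ by \eqref{eq:local}, and
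let
\[
P(u)=\sum_ep_e,\qquad Q(u)=\sum_ep_e\,\frac{u_e(T+u_e)}T.
\]
Multiply \eqref{eq:total} by $K-g_a$, where $K$ is any constant. Sum over the
items and regroup the plots by blocks. With $u_B$ denoting the vector of block
$B$, this gives
\begin{equation}\label{eq:regroup}
\sum_a(1-\lambda g_a)(K-g_a)=\sum_B\Big(KP(u_B)-\frac{Q(u_B)}{w_B}\Big).
\end{equation}

In an equireplicate design with all $w_B=1$, the $u_e$ share a common value $x$
by symmetry of the iteration. Then \eqref{eq:local} gives $g_a=\gamma(x)$ and
$p_e=(1-1/k)x$, and \eqref{eq:total} becomes \eqref{eq:x}. So in this case
$g_a=\gamma_\lambda$ for all $a$, whenever $\beta>1$.

\subsection{An inequality for one block}
Let $\phi(x)=x\gamma(x)$. This function is strictly convex on $[0,1)$, and
\[
\phi'(x)=2x+\frac{3x^2-2x^3}{k(1-x)^2}.
\]

\begin{lemma}\label{lem:block}
Let $r$ be ample and $0<x\le x_0$. Put $K=\phi'(x)$ and
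$\Lambda=(k-1)(Kx-\phi(x))$. Then
\[
KP(u)-Q(u)\le\Lambda
\]
for all $u\in[0,1]^k$ with $T>0$. Equality holds only if all $u_e=x$.
\end{lemma}
\begin{proof}
\emph{The case $k\ge3$.} Fix $T$, and let $\bar u=1-T/k$ be the mean of the
$u_e$. We have $KP-Q=\sum_ef(u_e)$, where
\[
T^2f(z)=z(T-1+z)(KT-Tz-z^2)=-z^4-(2T-1)z^3+T(K-T+1)z^2+KT(T-1)z.
\]
Expand $f$ around $\bar u$. The linear terms sum to zero, leaving
\begin{equation}\label{eq:expand}
\sum_ef(u_e)=kf(\bar u)-\frac1{T^2}\sum_e(u_e-\bar u)^2
\Big(h+u_e\big(u_e+1+2(1-\tfrac1k)T\big)\Big),
\end{equation}
where
\begin{align*}
h&=3\bar u^2+2(2T-1)\bar u+T(T-1)-KT\\
&=1+\Big(3-\frac4k-K\Big)T+\Big(1-\frac1k\Big)\Big(1-\frac3k\Big)T^2.
\end{align*}
By strict convexity of $\phi$, we have
$kf(\bar u)=(k-1)(K\bar u-\phi(\bar u))\le\Lambda$, with equality only for
$\bar u=x$. It remains to show that the last sum in \eqref{eq:expand} is
positive unless all the $u_e$ are equal.

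If $k=3$, then $x\le1/2$ and $K\le5/3$, so $h\ge1$. If $k\ge5$, then $x\le5/8$
and $K\le20/9$, so $h\ge1-T/45+8T^2/25>0$. This settles both cases.

If $k=4$, then $x\le2/3$ and $K\le3$, so $h\ge\bar u(1-3T/4)$. This may be
negative, and we need the inequality
\begin{equation}\label{eq:schur}
\sum_eu_e(u_e-\bar u)^2\ge\frac{\bar u}3\sum_e(u_e-\bar u)^2.
\end{equation}
To verify it, recall Schur's inequality: for $y_1,y_2,y_3\ge0$,
\[
y_1^3+y_2^3+y_3^3+3y_1y_2y_3-\sum_{i\ne j}y_i^2y_j\ge0.
\]
Summing the left side over the four triples from $u_1,\dots,u_4$ gives
\[
\frac12\Big(12\sum u_e^3+\big(\sum u_e\big)^3-7\sum u_e\sum u_e^2\Big),
\]
which is six times the difference of the two sides of \eqref{eq:schur}. By
\eqref{eq:schur}, the last sum in \eqref{eq:expand} is at least
\[
\bar u\Big(1-\frac{3T}4+\frac13+\frac T2\Big)\sum_e(u_e-\bar u)^2
=\bar u\Big(\frac43-\frac T4\Big)\sum_e(u_e-\bar u)^2.
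\]
As $T\le4$, this is positive unless all the $u_e$ are equal.

\smallskip
\emph{The case $k=2$.} Suppose first that $t_1,t_2>0$. Then
\[
p_1=\frac{u_1t_2}T,\qquad 1-p_1=\frac{t_1(1+t_2)}T,\qquad 1-P=\frac{2t_1t_2}T.
\]
Hence $u_1(T+u_1)/T=2p_1(1-p_1)/(1-P)$, and likewise for the other plot. It
follows that
\[
Q=2P^2-2p_1p_2\,\frac{2-3P}{1-P}.
\]
Since $0\le p_1p_2\le P^2/4$ and $\phi(P)=P^2(2-P)/(2(1-P))$, we obtain
\begin{equation}\label{eq:two}
Q\ge\phi(P)\quad\text{if }P\le\tfrac23,\qquad\qquad
Q\ge2P^2\quad\text{if }P\ge\tfrac23.
\end{equation}
By continuity, the second bound also holds if one of $t_1,t_2$ is zero, in
which case $P=1$.

We must show that $Q\ge KP-\Lambda$. The right side is the tangent to $\phi$ at
$x$, evaluated at $P$, so for $P\le2/3$ this follows from convexity. For
$P\ge2/3$, we use that $x\le1/2$. The tangent at $x$ then lies below the
tangent at $1/2$, which is $2P-5/8<2P^2$. Equality therefore requires $P=x$ and
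$p_1=p_2$. Since $p_1-p_2=(t_2-t_1)/T$, this means $u_1=u_2=x$.
\end{proof}

\subsection{Summing over the blocks}\label{sec:sum}
Let all $w_B=1$, and apply Lemma~\ref{lem:block} with $x=x_\lambda$. Note that
$K-\gamma_\lambda=x\gamma'(x)>0$ and $\Lambda=(k-1)x(K-\gamma_\lambda)>0$. Put
$H(g)=(1-\lambda g)(K-g)$. From \eqref{eq:regroup} and \eqref{eq:x},
\begin{equation}\label{eq:H}
\sum_aH(g_a)\le\frac{rn}k\,\Lambda=n\,\frac x{x_0}(K-\gamma_\lambda)
=nH(\gamma_\lambda).
\end{equation}
The function $H$ is convex, so the left side is at least
$nH(\gamma_\lambda)+H'(\gamma_\lambda)\sum_a(g_a-\gamma_\lambda)$. Moreover,
\[
H'(\gamma_\lambda)=-\lambda(K-\gamma_\lambda)-x/x_0<0.
\]
Hence $\sum_ag_a\ge n\gamma_\lambda$. With \eqref{eq:cover}, this proves
\eqref{eq:main}.

\subsection{Removing the prior}\label{sec:remove}
Let the design be connected, and let $\nu_1,\dots,\nu_{n-1}$ be the nonzero
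eigenvalues of $C$. Given $0<\sigma<1$, take $x=(1-\sigma)x_0$ and
$\lambda=\sigma/\gamma(x)$, so that $x=x_\lambda$. Put
$y_i=\lambda/(\nu_i+\lambda)$. The zero eigenvalue contributes
$\VS/n=1/\lambda$ to $\SV_\lambda$. Thus \eqref{eq:main} says that
\[
\sum_iy_i\ge n\sigma-1.
\]
Now $\lambda/\nu_i=y_i/(1-y_i)$ is increasing and convex in $y_i$. By Jensen's
inequality,
\[
\frac{\AV}2=\frac1{n-1}\sum_i\frac1{\nu_i}
\ge\frac{n\sigma-1}{\lambda n(1-\sigma)}
=x_0\Big(1+\frac{1-\sigma}{\beta-1+\sigma k}\Big)\Big(1-\frac1{\sigma n}\Big).
\]
For an ample budget, $\beta\ge3$ and $k\le2(\beta-1)$. Hence
$(1-\sigma)/(\beta-1+\sigma k)\ge(1-3\sigma)/(\beta-1)$. Taking
$\sigma=\sqrt{\beta/n}$, we get
\[
\frac{\AV}2\ge\gamma_0\Big(1-\frac{3\sigma}\beta\Big)\Big(1-\frac1{\sigma n}\Big)
\ge\gamma_0\Big(1-\frac4{\sqrt{\beta n}}\Big).
\]
This is \eqref{eq:mainA}, and Theorem~\ref{thm:main} is proved.

\section{Near-optimal designs}\label{sec:opt}
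In this section $k$ and $r$ are fixed integers with $\beta\ge3$. We prove
Theorem~\ref{thm:opt}.

\subsection{Tree-like designs}
Tree-like designs exist by known results on random graphs. With probability
tending to one, a random bipartite graph with degrees $r$ and $k$ has second
adjacency eigenvalue at most $\sqrt{r-1}+\sqrt{k-1}+o(1)$ \cite{BDH}. When $k$
or $r$ is two, we subdivide a random regular graph and get the same bound from
\cite{Friedman}. Since $\sqrt{r-1}+\sqrt{k-1}<\sqrt{rk}$, the nonzero
eigenvalues of $C$ stay away from zero. For each fixed length, the probability
of having no shorter cycle stays away from zero, by the Poisson limit for short
cycles in the configuration model (see \cite{Wormald}). We can therefore let
the girth grow slowly with $n$.

The variances in such designs follow from a standard calculation.

\begin{lemma}\label{lem:treelike}
In a tree-like sequence of designs, two items at distance $2j$ in the incidence
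graph have
\[
\Var[\hat\theta_a-\hat\theta_c]=2\gamma_0(1-\beta^{-j})+o(1),
\]
uniformly over all pairs.
\end{lemma}
\begin{proof}
The matrix $\Pi=I-C/r$ is positive semidefinite. It is the transition matrix of
two steps of the random walk on the incidence graph. With $d=e_a-e_c$, the
variance is $\frac1r\sum_{i\ge0}d^\top\Pi^id$. By the eigenvalue gap, the tail
of this series is uniformly small. Once the girth is large, any fixed number of
initial terms are the same as in the infinite tree.

On the tree, fix $a$ and let $F(c)=\gamma_0\beta^{-j}$ for the items $c$ at
distance $2j$ from $a$. Then $(CF)(a)=\gamma_0(1-1/\beta)/x_0=1$. For $c\ne a$,
the block towards $a$ contributes $F(c)(1-\beta)/k$ to $(CF)(c)$, and the other
blocks together contribute $F(c)(\beta-1)/k$. So $CF=e_a$. Since $F$ vanishes
at infinity, it is the Green function:
$F(c)=\frac1r\sum_{i\ge0}\Pi^i(a,c)$. The convergence is uniform in $c$,
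because $0\le\Pi^i(a,c)\le\Pi^i(a,a)$. The lemma follows.
\end{proof}
Thus tree-like designs have $\AV\le2\gamma_0+o(1)$. Together with
\eqref{eq:mainA}, this proves the first two claims of Theorem~\ref{thm:opt}.

\subsection{Near-optimal designs are almost equireplicate}
Consider any sequence of designs with budget $r$ and $\AV\to2\gamma_0$. Take
$\lambda=n^{-1/2}$. By \eqref{eq:cover},
\[
\sum_ag_a\le\tr C^++1/\lambda=n\gamma_0+o(n).
\]
This time we apply Lemma~\ref{lem:block} with $x=x_0$, so that
$\Lambda=(k/r)(K-\gamma_0)$. Let $\delta(u)=\Lambda-KP(u)+Q(u)\ge0$. From
\eqref{eq:regroup},
\[
\sum_B\delta(u_B)\le n(K-\gamma_0)-\sum_a(1-\lambda g_a)(K-g_a)
\le(1+\lambda K)\sum_ag_a-n\gamma_0=o(n).
\]

The function $\delta$ is continuous where $T>0$, and it vanishes only at
$(x_0,\dots,x_0)$. It tends to infinity as $T\to0$, because
$(k-1)\min_eu_e\le P\le k$ and $Q\ge P\min_eu_e^2/T$. Hence $\delta$ is bounded
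away from zero outside any neighborhood of its zero. For each fixed $\eta>0$,
it follows that all but $o(n)$ blocks have $|u_e-x_0|\le\eta$ on all their
plots.

All but $o(n)$ items appear only in such blocks. For these items and small
$\eta$, equation \eqref{eq:local} gives $g_a=O(1)$ and $p_e=1/r+O(\eta)$. Then
\eqref{eq:total} reads
\[
r_a\big(1/r+O(\eta)\big)=1-o(1).
\]
For $\eta$ small enough, this forces the integer $r_a$ to equal $r$. These
items use $rn-o(n)$ plots, which leaves $o(n)$ plots for the others. This
completes the proof of Theorem~\ref{thm:opt}.

\section{Anti-optimal designs}\label{sec:anti}
We now prove Theorem~\ref{thm:anti}. For $(k,r)=(2,2)$, the only connected
equireplicate design is a cycle, with $\AV=(n+1)/3$. A star has $\AV\le4$.

In the other two cases $\beta=2$. We saw in Section~\ref{sec:unfold} that
equireplicate designs have $g_a=\gamma_\lambda$. Hence
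$\tr C^+\ge n\gamma_\lambda-1/\lambda$, and $\lambda=n^{-1/2}$ gives
$\AV\ge2\gamma_0-o(1)$. The value $2\gamma_0$ is $8/3$ for $(2,3)$ and $3$ for
$(3,2)$. It remains to construct better designs. As in \cite{JW}, we join two
kinds of pieces at a common root.

\subsection{Attaching a design to a control}
\begin{lemma}\label{lem:gadget}
Consider a connected design with average replication $\rho$ whose incidence
graph has a cycle. Suppose that the mean $\bar g$ of its values $g_a$ at
$\lambda=0$ is finite. For every $\eta>0$, there is a connected design with the
same block size and a control item $o$ that has at most $\rho+\eta$ plots per
non-control item, and in which the mean resistance from these items to $o$ is
at most $\bar g+\eta$.
\end{lemma}
\begin{proof}
A finite connected graph with a cycle has finite connected covers of
arbitrarily large girth. Take such a cover $G_1$ of the incidence graph, with
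$n_1$ items, and mark one item. Then take a cover $G_2$ of $G_1$ with large
girth, and merge all copies of the marked item into $o$. There are
$\rho n_1/(n_1-1)$ plots per non-control item.

The resistance from $a$ to $o$ is the total weight of the closed walks from $a$
in $G_2$ that avoid the marked items. Walks shorter than the girth lift to
closed walks in the universal cover, so they contribute at most $g_a$. The
longer ones project to distinct closed walks in $G_1$ that avoid the marked
item. They contribute at most the tail of a convergent series that depends only
on $G_1$. So the mean resistance is at most $\bar gn_1/(n_1-1)$ plus a term
that vanishes as the girth of $G_2$ grows. Choose first $n_1$ and then this
girth large.
\end{proof}

The second kind of piece is a \emph{pendant block}, made of $o$ and $k-1$ new
items. It costs $k/(k-1)$ plots per new item, and these items have resistance
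$2$ to $o$. We can join any number of pieces at $o$ without changing their
resistances to $o$. By the triangle inequality for resistances, the resulting
design has $\AV$ at most twice the mean resistance to $o$.

To bound $\bar g$, we use \eqref{eq:rec} with $\lambda=0$. If all plots of item
$a$ have the same value $S_e=S$, then
\[
\Phi(t)_e=\frac{(r_a-1)S}{1+r_aS},\qquad
\frac1{\sum_{e\text{ of }a}\kappa_e}=\frac{1+S}{r_aS}.
\]
Any $t^*\le\Phi(t^*)$ is dominated by the fixed point, and so it gives upper
bounds on the $g_a$ through the second formula.

\subsection{Blocks of size two and budget three}
Start from the graph $K_{3,4}$, with its edges as blocks. Here $\rho=24/7$. Put
$t^*=5/13$ on the plots of the four items of replication three, and $t^*=5/11$
on the other plots. Then $\Phi(t^*)=t^*$. The two kinds of items have
$g_a\le16/15$ and $g_a\le9/10$, so $\bar g\le209/210$.

Put a fraction just below $7/10$ of the items in copies of the design from
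Lemma~\ref{lem:gadget}, and the rest in pendant blocks. We have
\[
\frac7{10}\cdot\frac{24}7+\frac3{10}\cdot2=3,\qquad
\frac7{10}\cdot\frac{209}{210}+\frac3{10}\cdot2<1.3.
\]
So for small $\eta$ and large $n$, we stay within budget $3$ and get
$\AV\le2.6$.

\subsection{Blocks of size three and budget two}
Start from the three blocks $\{1,2,4\}$, $\{2,3,4\}$, $\{3,1,4\}$. Here
$\rho=9/4$. Put $t^*=0.42$ on the plots of item $4$, and $t^*=0.29$ on the
other plots. The corresponding values of $S$ are $0.58$ and $0.71$. We have
$t^*\le\Phi(t^*)$, since
\[
\frac{1.16}{2.74}>0.42\qquad\text{and}\qquad\frac{0.71}{2.42}>0.29.
\]
Thus $g_4\le1.58/1.74$ and $g_1,g_2,g_3\le1.71/1.42$, so $\bar g<1.14$.

Now put a fraction just below $2/3$ of the items in copies of the design from
Lemma~\ref{lem:gadget}, and the rest in pendant blocks. If one item is left
over, it gets a block with two plots of $o$. We have
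\[
\frac23\cdot\frac94+\frac13\cdot\frac32=2,\qquad
\frac23\cdot1.14+\frac13\cdot2<1.45.
\]
So for small $\eta$ and large $n$, we stay within budget $2$ and get
$\AV\le2.9$. This completes the proof of Theorem~\ref{thm:anti}.

\section{Unequal precisions}\label{sec:weights}
Finally we prove Theorem~\ref{thm:weighted}. Let $k=2$ and $r\ge5$, so that
$x=x_\lambda\le2/5$. As before, $K=\phi'(x)$ and $\Lambda=Kx-\phi(x)$. The
identity \eqref{eq:regroup} was proved for arbitrary precisions, so we only
need a new bound for one block.

The function
\[
\sqrt{\phi(s)}=s\sqrt{\frac{2-s}{2(1-s)}}
\]
is convex on $[0,1)$, since the square root on the right is increasing and
log-convex. Its tangent at $x$ is
\[
L(s)=\sqrt{\phi(x)}+\frac{K(s-x)}{2\sqrt{\phi(x)}}.
\]
By convexity, $L(0)\le0$, and the slope of $L$ is at most the slope at $2/5$.
Since $\phi(2/5)=16/75$ and $\phi'(2/5)=58/45$, that slope is less than
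$\sqrt2$. Hence $L(s)$ is below both $\sqrt{\phi(s)}$ and $\sqrt2\,s$. By
\eqref{eq:two}, every block has $\sqrt Q\ge L(P)$.

For every $w>0$, it follows that
\[
\frac Qw+\phi(x)w\ge2\sqrt{\phi(x)Q}\ge2\phi(x)+K(P-x),
\]
that is,
\[
KP-\frac Qw\le\big(\Lambda-\phi(x)\big)+\phi(x)w.
\]
Here $\Lambda-\phi(x)=x\phi'(x)-2\phi(x)\ge0$, because $\phi(x)/x^2$ is
increasing. Sum over the blocks, using $b\le rn/2$ and $\sum_Bw_B\le rn/2$. The
right side of \eqref{eq:regroup} is then at most $rn\Lambda/2$. This is
\eqref{eq:H}, and the rest of Sections~\ref{sec:sum} and~\ref{sec:remove}
applies unchanged.

\section{Concluding remarks}\label{sec:end}
With a prior on the items, the variance of the total is the same for all
designs, and the formula of Szegedy and Thorup leaves only the sum of the
individual variances. We showed that for an ample budget, no design makes this
sum smaller than the regular tree does. This decides the asymptotic optimality
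of equal replication for every block size and every integer budget. For
weighted graphs it gives the conjectured lower bound for resistance
sparsifiers.

Some questions remain. Theorem~\ref{thm:main} holds for fractional budgets, but
we do not determine the optimum for them. Nor do we determine it for $(2,3)$
and $(3,2)$, where our constructions only show that equal replication can be
beaten. Theorem~\ref{thm:opt} allows $o(n)$ exceptional items, and we do not
know whether an A-optimal design with an ample integer budget must be exactly
equireplicate for large $n$.

\end{document}
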